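\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\title{Asymptotics of determinants of random knots with many petals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the growth rate of the determinant of a random knot in the Petaluma model: with $n$ petals it equals $n^{(1/4+o(1))n}$ with probability tending to one. Equivalently, this is the order of the first homology of the double branched cover. The constant comes from a mean value identity for hyperelliptic periods. To pass from periods to knots we close a braid one arc at a time, and use integrality to rule out large cancellations.
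\end{abstract}

\section{Introduction and statement of results}

This paper is about the size of the determinant $\det K=|\Delta_K(-1)|$ of a random knot, where $\Delta_K$ is the Alexander polynomial. We work in the Petaluma model \cite{EHLN1}. For odd $n$, mark equally spaced points $1,\dots,2n$ on the boundary of a disc. Join $2i-1$ to $2i$ by a short arc outside the disc, called a \emph{petal}. For $1\le a\le n$, join $a$ to $a+n$ by a diameter, called the \emph{chord} $a$. A listing $a_1,\dots,a_n$ of the chords by increasing height defines a knot, and every knot arises in this way \cite{ACD}. Let $K_n$ be the knot given by a uniformly random listing.

Much is known about the simplest finite type invariants of $K_n$ \cite{EHLN1,EHLN2,E}, which have polynomial size. For the determinant, Hadamard's inequality gives $1\le\det K_n\le n^{(1/2+o(1))n}$. As far as we know, even the order of magnitude of $\log\det K_n$ has remained open. Our main result is the following.

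\begin{theo}\label{main}
As $n\to\infty$ through odd integers,
$$\frac{\log\det K_n}{n\log n}\longrightarrow\frac14$$
in probability and in mean.
\end{theo}

The constant is computed on braids. A crossing in which the strand in position $i+1$ passes over the strand in position $i$ acts on Fox colorings $x\in\R^N$ by
\begin{equation}\label{cross}
(x_i,x_{i+1})\mapsto(x_{i+1},\,2x_{i+1}-x_i).
\end{equation}
This is the Burau representation at $-1$. A permutation $w\in S_N$ determines a braid made of such crossings, in which the strand starting at $j$ ends at $w(j)$ and any two strands cross at most once. Denote its matrix by $B_w$. For even $N$ put
$$\xi_N=(e_1+e_2)\wedge(e_3+e_4)\wedge\dots\wedge(e_{N-1}+e_N).$$

\begin{theo}\label{braid}
Let $w$ be uniform in $S_N$, with $N$ even, and let $X_N=\log|B_w\xi_N|$, where $|\cdot|$ is the Euclidean norm on $\bigwedge^{N/2}\R^N$. Then, as $N\to\infty$,
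$$\E X_N=\tfrac18N\log N+O(N\log\log N),\qquad \operatorname{Var}X_N=O(N^2).$$
\end{theo}

The determinant of a knot is a single coordinate of a vector of this kind, so it could be far smaller than the norm. Most of the paper is spent on excluding this. The last step is a stability statement.

\begin{theo}\label{swap}
Let $K_n'$ be obtained from $K_n$ by exchanging $a_k$ and $a_{k+1}$, for any given $k=k(n)$. Then
$$\frac{\log\det K_n'-\log\det K_n}{n\log n}\longrightarrow0$$
in probability as $n\to\infty$.
\end{theo}

The determinant is a specialization of the graded Euler characteristics of knot Floer homology and of reduced Khovanov homology. Theorem \ref{main} therefore gives

\begin{coro}
Let $\varepsilon>0$. With probability tending to one, the groups $\widehat{HFK}(K_n)$ and $\widetilde{Kh}(K_n)$ have rank at least $n^{(1/4-\varepsilon)n}$.
\end{coro}

\begin{rema}
{\rm For the upper bound the proof gives more: $\log\det K_n\le\frac14n\log n+O(n\log\log n)$ with probability tending to one. We obtain no rate in the lower bound. The argument uses that any two chords cross and that the Burau matrices at $-1$ are integral and symplectic. It does not cover random grid diagrams or other values of $\Delta_K$.}
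\end{rema}

\medskip
\noindent{\bf Notes and remarks.}
\begin{itemize}
\item Even-Zohar, Hass, Linial and Nowik studied the moments of the invariants of orders two and three of $K_n$ in \cite{EHLN1}. In \cite{EHLN2} they showed, by perturbing the heights, that each knot type has probability tending to zero. Henrich and Truax \cite{HT} gave an algorithm for the determinant of a petal diagram. For other models, see the survey \cite{E}, the experiments on Alexander polynomials in \cite{R2}, and the anti-concentration bounds for determinants in \cite{O}.

\item When the genus or the number of strands is fixed and the length of a random word grows, such questions are governed by products of random matrices of fixed size. See \cite{R1,B} for exponential growth of torsion, and \cite{DT} for Alexander polynomials of random positive $3$-braids. Here the size of the matrices grows, and the crossings are far from independent.

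\item Computing growth in homology from the mean value of a period determinant is the idea behind Kontsevich's formula for sums of Lyapunov exponents \cite{K,EKZ}; compare also Herman's method \cite{H}. The number $1/8$ in Theorem \ref{braid} agrees with the contribution of a simple zero to the formula of \cite{EKZ}. Estimating a random determinant one row at a time is standard, see \cite{TV}. The use of integrality to limit small singular values goes back to L\"uck \cite{L}.
\end{itemize}

\section{Relations between colorings}\label{rel}

\noindent{\bf Notation.}
Throughout, $n$ is large and $H=n\log n$. The letter $C$ denotes absolute constants that may change from line to line.

Let $N$ be even. On linear forms on $\R^N$ define a skew bracket by $\{x_i,x_j\}=\operatorname{sgn}(j-i)$. The coordinates
$$t_k=x_{2k}-x_{2k-1},\qquad s_k=x_{2k-1}-\sum_{l<k}t_l\qquad(1\le k\le N/2)$$
satisfy $\{s_k,t_l\}=\delta_{kl}$ and $\{s_k,s_l\}=\{t_k,t_l\}=0$. Thus $\R^N$ is symplectic, and the forms that vanish on a Lagrangian subspace commute. The map (\ref{cross}) preserves the bracket, the constant vectors, and the form $T=\sum t_k=\sum(-1)^ix_i$. The vector $\xi_N$ represents the Lagrangian $\{t=0\}$.

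We use the two Euclidean norms
$$|x|^2=\sum x_i^2,\qquad \|x\|^2=\sum(t_k^2+s_k^2),$$
and the norms they induce on forms and on exterior powers. We have $B_{w'w}=B_{w'}B_w$ whenever no two strands cross in both factors. A \emph{shuffle} is a permutation that is increasing on $\{1,\dots,k\}$ and on $\{k+1,\dots,N\}$ for some $k$.

\medskip
\noindent{\bf Formulas for colorings.}

\medskip
\noindent({\bf I}) Put $R_k(u)=2x_k-u$. If $k_1<\dots<k_r$ are the indices $k>j$ with $w(k)<w(j)$, then
$$(B_wx)_{w(j)}=R_{k_r}\circ\dots\circ R_{k_1}(x_j)=(-1)^r\Big(x_j+2\sum_{l=1}^r(-1)^lx_{k_l}\Big).$$
To see this, sort the strands by inserting the strands $2,3,\dots$ one after another. Each of them still has its original color when it moves left over the earlier ones.

\medskip
\noindent({\bf II}) For an ordering $\sigma$ of a set of $m$ chords, let $B_\sigma$ be the matrix of the permutation that sends the left and right ends of the $k$th chord to the positions $2k-1$ and $2k$. If $K$ is the knot given by $\sigma=(a_1,\dots,a_n)$, then
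$$\det K=\big|\langle t_1\wedge\dots\wedge t_{n-1}\wedge x_{2n},\ B_\sigma\xi_{2n}\rangle\big|.$$

Indeed, push the petals down to the bottom of a cylinder over the disc. The knot then consists of $n$ cups, $2n$ vertical segments on the side of the cylinder, and the chords. Cut the side between $2n$ and $1$, unroll it, and view it from the inside. Each chord passes over the vertical segments that it meets. Shrink the chords and drag them to the left over the remaining segments, starting from the lowest. This shows that $K$ is the plat closure of the braid of $B_\sigma$. Its coloring matrix $\big(t_k(B_\sigma(e_{2j-1}+e_{2j}))\big)_{k,j}$ has zero row and column sums, and each cofactor is $\pm\det K$. Since $x_{2n}$ equals $1$ on the vector $(1,\dots,1)$, the formula follows.

\medskip
\noindent({\bf III}) Suppose that $m$ chords remain, and let $\R^{2m}$ be the space of colors of their ends, in their original order from left to right. For a remaining chord $a$ with ends $p<p'$ put $t^a=x_{p'}-x_p$. Let $\rho_a:\R^{2m}\to\R^{2m-2}$ delete $x_p,x_{p'}$ and replace $x_j$ by $2x_p-x_j$ for $p<j<p'$. Define $\eta_m\in\bigwedge^m\Z^{2m}$ by
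$$\eta_n=\xi_{2n},\qquad \eta_{m-1}=\rho_a(\iota_{t^a}\eta_m),\quad a=a_{n-m+1},$$
where $\iota$ is contraction. If $\sigma$ starts with $a$, then in the coordinates $(t,s)\circ B_\sigma$ this step contracts with $t_1$ and then forgets $t_1,s_1$. Put
$$W_m=\|B_\sigma\eta_m\|,\qquad\sigma=(a_{n-m+1},\dots,a_n).$$
By ({\bf II}), and since $T$ vanishes on the subspace represented by each $\eta_m$, we have $\eta_1=\pm\det K\cdot(e_1+e_2)$. Hence $W_1=\det K$.

The ends of any two chords $a\ne a'$ interlace, so that
\begin{equation}\label{bracket}
\{t^a,t^{a'}\}=\pm2.
\end{equation}

\medskip
\noindent{\bf Basic properties of $B_w$ and $\eta_m$.}

\begin{lemm}\label{basic}
\begin{enumerate}[(i)]
\item The entries of $B_w^{\pm1}$ are integers of absolute value at most $2$. In particular, $N^{-C}\le\|B_wx\|/|x|\le N^C$ for $x\in\R^N\setminus\{0\}$.
\item If $w$ is a shuffle, all exterior powers of $B_w^{\pm1}$ have norm at most $C^N$. The norms $|\cdot|$ and $\|\cdot\|$ differ by a factor of at most $C^N$ on each exterior power.
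\item Removing the $m$ remaining chords cuts the knot into $m$ components. Modulo $2$, $\eta_m$ is the wedge product of the vectors $e_p+e_q$, where $p,q$ are the two ends of a component. In particular, $\det K$ is odd, and $\eta_m$ represents a Lagrangian $\Lambda_m\subset\R^{2m}$.
\item $|\eta_m|\le e^H$. In particular, $\det K\le e^H$.
\end{enumerate}
\end{lemm}

\noindent{\bf Proof.}
For $B_w$, part $(i)$ follows from ({\bf I}). Reversing the order of the coordinates turns $B_w^{-1}$ into a matrix of the same kind.

For a shuffle, ({\bf I}) shows that up to signs and permutations of rows and columns, $B_w^{\pm1}$ has the form $\left(\begin{smallmatrix}1&2U\\0&1\end{smallmatrix}\right)$. Here every row of $U$ consists of ones followed by zeros. All minors of such a $U$ are $0$ or $\pm1$, so the minors of $B_w^{\pm1}$ are at most $2^N$ in absolute value. The change from $(t,s)$ to $x$ is a product of two similar matrices. This gives $(ii)$.

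Modulo $2$ the reflections are trivial, and a step of ({\bf III}) merges the two components adjacent to $a$. This proves the formula in $(iii)$ by induction. Hence $\eta_m$ is a nonzero decomposable vector. The description of ({\bf III}) in the coordinates $(t,s)$ shows that its subspace is isotropic.

Finally, each coordinate of $\eta_m$ is an $n\times n$ determinant. It is obtained by applying to $\xi_{2n}$ the braid that drags only the first $n-m$ chords, and pairing with $t_1,\dots,t_{n-m}$ and $m$ further coordinates. By $(i)$ its entries are at most $8$ in absolute value. Thus $|\eta_m|\le2^n(8\sqrt n)^n\le e^H$.
\hfill$\Box$

\medskip
\noindent{\bf References.}
\begin{itemize}
\item For plats and the computation of $\det K$ from a coloring matrix, see \cite{BZ}.
\item Moving the lowest chord to the top does not change the knot; see \cite{ACD,HT}. Hence the law of the pair $(K_n,K_n')$ in Theorem \ref{swap} does not depend on $k$.
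\item We use Riemann's bilinear relations \cite{FK}. We also use the regularity and monodromy theorems \cite{Ka}: near a singular value $\zeta_0$ of the parameter, a period of an algebraic family of curves is a finite sum of terms $(\zeta-\zeta_0)^\alpha\log^k(\zeta-\zeta_0)f(\zeta)$, with $\alpha$ rational and $f$ holomorphic.
\item By \cite{KST}, a graph on $R$ vertices that contains no complete bipartite graph $K_{k,k}$ has $O_k(R^{2-1/k})$ edges.
\end{itemize}

\section{Asymptotics for random permutation braids}

We now prove Theorem \ref{braid} and deduce the size of $W_n$.

Write $N=2g+2$. Let $\theta_1,\dots,\theta_N$ be independent and uniform in $(0,2\pi)$, and let $w$ sort them increasingly. For $0<r_1<\dots<r_N$ put $z_p=r_pe^{i\theta_p}$. The holomorphic forms on the curve $Y^2=\prod(z-z_p)$ have the basis $\varphi_k=z^{k-1}dz/Y$, $1\le k\le g$.

Cut the plane along $[0,\infty)$ and along the circular arcs that run counterclockwise from $z_p$ to $r_p$. On the remaining simply connected domain fix a branch of $Y$. Let $\Phi$ be the primitive of a holomorphic form $\varphi$ with $\Phi(\infty)=0$, and put $x_p(\varphi)=\Phi(z_p)$. The continuation of $\Phi$ across the $p$th arc is $2x_p-\Phi$. This has two consequences.

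First, the ray from $\infty$ to $z_j$ crosses the arcs with $k>j$ and $\theta_k<\theta_j$, in decreasing order of $k$. By ({\bf I}), the integrals of $\varphi$ along these rays, listed by increasing argument, form the vector
$$y(\varphi)=B_w\,x(\varphi).$$
Second, let $c_j$ be a circle of radius between $r_{2j}$ and $r_{2j+1}$. Continuing $\Phi$ inward along the upper side of $[0,\infty)$ and back along its lower side gives
\begin{equation}\label{circle}
\oint_{c_j}\varphi=2(t_1+\dots+t_j)(x(\varphi)).
\end{equation}
The same computation for a large circle gives $T(x(\varphi))=T(y(\varphi))=0$.

Now let all $r_p$ tend to $1$. The vectors $y(\varphi)$ converge, and in the limit we put
$$\Pi=\big|\det\big(t_j(B_w^{-1}y(\varphi_k))\big)_{j,k\le g}\big|,\qquad
\Pi_0=\big|\det\big(t_j(y(\varphi_k))\big)_{j,k\le g}\big|.$$
The points $e^{i\theta_p}$ cut the unit circle into consecutive arcs $I_1,J_1,\dots,I_{g+1},J_{g+1}$, where $I_1$ starts at the point of least argument. Let $d$ be the least of their lengths. Then $\E\log(10/d)=O(\log N)$.

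\medskip
\noindent{\bf Proof of Theorem \ref{braid}.}
We compare $X_N$ with $\log(\Pi/\Pi_0)$, and then compute the means of the two logarithms.

\medskip
\noindent{\bf 1. }{\em Comparison with periods.}
On the space $\{T=0\}$ modulo constants, the forms $t_j$ and $s_j'=s_j-s_{g+1}$, $j\le g$, are symplectic coordinates. On the unit circle, up to a factor independent of $k$ and $\theta$,
\begin{equation}\label{real}
\varphi_k=\frac{e^{i(k-(g+1)/2)\theta}\,d\theta}{\big(\prod_p\sin\frac{\theta-\theta_p}{2}\big)^{1/2}}.
\end{equation}
So there is a basis of holomorphic forms that are real on the arcs $I_j$ and imaginary on the arcs $J_j$. For their real combinations $t(y)$ is real and $s'(y)$ is imaginary. By Riemann's relations,
$$s'(y)=\pm i\,\Gamma\,t(y)$$
with $\Gamma$ real, symmetric and positive definite. By Green's formula, $t^{\top}\Gamma t$ is the Dirichlet energy on $\{|z|>1\}$ of $\operatorname{Re}\Phi$, and also of $\operatorname{Im}\Phi$.

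The function $\operatorname{Re}\Phi$ is constant on each $J_j$ and has zero normal derivative on each $I_j$. It therefore minimizes energy among the functions with these constant values. For $t=e_j$ it takes two values, differing by $1$, on two consecutive runs of the arcs $J$. Two arcs separated by gaps of length at least $d$ have capacity $O(\log(10/d))$, so $\Gamma_{jj}\le C\log(10/d)$. The same argument for $\operatorname{Im}\Phi$, with $\Gamma t=e_j$, bounds $(\Gamma^{-1})_{jj}$. By concavity of the logarithm, the eigenvalues $\lambda_j$ of $\Gamma$ satisfy
$$\sum_j|\log\lambda_j|\le\sum_j\log(\lambda_j+\lambda_j^{-1})\le g\log\big(C\log(10/d)\big).$$

Write the forms $t_j\circ B_w^{-1}$, $j\le g$, as $Pt+Qs'$ modulo $T$. They commute, so $PQ^\top$ is symmetric, and
$$(\Pi/\Pi_0)^2=|\det(P\pm iQ\Gamma)|^2=\det\Gamma\cdot\det(P\Gamma^{-1}P^\top+Q\Gamma Q^\top).$$
This differs from $\det(PP^\top+QQ^\top)$ by a factor $\exp O(\sum|\log\lambda_j|)$. The wedge product of our $g$ forms with $T$ is $(t_1\wedge\dots\wedge t_{g+1})\circ B_w^{-1}$. Since $\det B_w=1$, it has the same norm as $B_w\xi_N$. Thus $\det(PP^\top+QQ^\top)=|B_w\xi_N|^2e^{O(N)}$, and we conclude that
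\begin{equation}\label{compare}
\E\,\big|X_N-\log\Pi+\log\Pi_0\big|=O(N\log\log N).
\end{equation}

\medskip
\noindent{\bf 2. }{\em Contribution from $\Pi_0$.}
Write the determinant as a multiple integral of a Vandermonde determinant. By (\ref{real}) the integrand has constant argument, so
$$\Pi_0=\int_{I_1\times\dots\times I_g}\ \prod_{j<k}|u_j-u_k|\ \prod_{j,p}|u_j-z_p|^{-1/2}\ \prod_j|du_j|.$$
Multiply the integrand by $D^{1/4}$, where $D=\prod_{p<q}|z_p-z_q|$, and group the factors according to the arcs involved.

For $j<k\le g$ we get the product of the four terms
$$\left(\frac{|u_j-u_k|\,|c-c'|}{|u_j-c'|\,|c-u_k|}\right)^{1/4},\qquad c\in\partial I_j,\quad c'\in\partial I_k.$$
Its logarithm is at most $\int_{I_j}\int_{I_k}|u-u'|^{-2}|du|\,|du'|$ in absolute value. For fixed $j$, the sum of these double integrals over $k\neq j$ is at most
$$C\log(1+|I_j|/|J_{j-1}|)+C\log(1+|I_j|/|J_j|),$$
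where $J_0=J_{g+1}$. This has bounded mean.

The factors involving an end of $I_{g+1}$ contribute $O(\log(10/d))$ to the logarithm in total. The factors involving only $I_j$, with ends $c,c'$, integrate to
$$|c-c'|^{1/4}\int_{I_j}\frac{|du|}{\sqrt{|u-c|\,|u-c'|}}.$$
This is comparable to $|I_j|^{1/4}$ if $|I_j|\le\pi$. At most one arc is longer, and it adds an error $O(\log(10/d))$ to the logarithm. Therefore
$$\E\,\Big|\log\Pi_0+\tfrac14\log D-\tfrac14\sum_{j\le g}\log|I_j|\Big|=O(N).$$
We have $\E\log|z_p-z_q|=0$ and $\E\log|I_j|=-\log N+O(1)$. Hence
\begin{equation}\label{pi0}
\E\log\Pi_0=-\tfrac18N\log N+O(N).
\end{equation}
Together with (\ref{compare}), this also shows that $\log\Pi$ is integrable.

\medskip
\noindent{\bf 3. }{\em Contribution from $\Pi$.}
Fix $\theta$ and take $z_p=e^{i\theta_p}\zeta^{-p}$ with $0<|\zeta|<1$. On the annulus containing $c_j$ we have $1/Y=\pm z^{-j}h_j(z)\prod_{p>2j}(-z_p)^{-1/2}$, where
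$$h_j(z)=\prod_{p\le2j}(1-z_p/z)^{-1/2}\prod_{p>2j}(1-z/z_p)^{-1/2}.$$
Let $F(\zeta)$ be the determinant of the $g\times g$ matrix whose $(j,k)$ entry is the coefficient of $z^{j-k}$ in the Laurent series of $h_j$. The function $F$ is holomorphic on the punctured disc. It has no zeros there, because the lifts of $c_1,\dots,c_g$ form a system of $a$-cycles.

As $\zeta\to0$, we have $h_j=1+O(|\zeta|^{1/2})$ on the circle $|z|=|\zeta|^{-2j-1/2}$, with constants depending on $N$. So the $(j,k)$ entry is
$$\delta_{jk}+O\big(|\zeta|^{1/2+(2j+1/2)(j-k)}\big).$$
For any permutation $\kappa$ we have $\sum_j(2j+\frac12)(j-\kappa(j))=\sum_j(j-\kappa(j))^2\geq 0$. Therefore $F$ extends to the disc with $F(0)=1$, and $\log|F|$ has mean zero on each circle $|\zeta|=r<1$.

The $z_p$ collide at only finitely many points $\zeta_0$ of the unit circle. Away from them $F$ continues analytically. Near them $\log|F|=O(1+|\log|\zeta-\zeta_0||)$ by the regularity theorem. So the mean over $|\zeta|=1$ is zero too.

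By (\ref{circle}), $\pi^g|F(e^{i\psi})|$ is the value of $\Pi$ for the angles $\theta_p-p\psi$ modulo $2\pi$. For every $\psi$ these angles are again independent and uniform. Fubini's theorem now gives
$$\E\log\Pi=g\log\pi.$$
With (\ref{compare}) and (\ref{pi0}) this proves the formula for $\E X_N$.

\medskip
It remains to bound the variance. For $N\ge4$ write $N=N_1+N_2$, with $N_1,N_2$ even and as close as possible. Sort the first $N_1$ strands and the last $N_2$ strands separately, and then shuffle. By Lemma \ref{basic}$(ii)$,
$$X_N=X_{N_1}+X'_{N_2}+O(N),$$
where the first two terms are independent. Since $(N_1^2+N_2^2)^{1/2}\le\frac34N$, induction shows that the standard deviation of $X_N$ is $O(N)$.
\hfill$\Box$

\begin{coro}\label{start}
With probability tending to one,
$$\log W_n=\tfrac14n\log n+O(n\log\log n).$$
\end{coro}

\noindent{\bf Proof.}
Split the ends into the blocks $\{1,\dots,n-1\}$, $\{n,n+1\}$ and $\{n+2,\dots,2n\}$. Each block is a union of petals. Sort the blocks separately, and finish with two shuffles. The two large blocks are each sorted by a uniform permutation, and $e_n+e_{n+1}$ is fixed. By Lemma \ref{basic}$(ii)$, $\log W_n=X+X'+O(n)$, where $X$ and $X'$ both have the law of $X_{n-1}$. Apply Theorem \ref{braid} and Chebyshev's inequality to each of them.
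\hfill$\Box$

\section{Error terms in the recursion}

Here we estimate the losses $\ell_m=\log(W_m/W_{m-1})$ and derive Theorem \ref{main} from Theorem \ref{swap}.

\begin{prop}\label{loss}
For $2\le m\le n$ we have $\ell_m\ge0$ and $\E\ell_m\le C(1+H/m^2)$.
\end{prop}

Let $\delta$ be the norm of $t^a$ on $\Lambda_m$ with respect to $\|B_\sigma\cdot\|$, where $\sigma$ is the order of the remaining chords and $a$ is the first of them. Then
\begin{equation}\label{delta}
0\le\log(1/\delta)\le\ell_m\le2\log(1/\delta).
\end{equation}
Indeed, put $\Lambda=B_\sigma\Lambda_m$. Since $\Lambda$ is Lagrangian, $\|t_1|_\Lambda\|^2+\|s_1|_\Lambda\|^2=1$. Contraction with $t_1$ multiplies the norm by $\delta$. Forgetting $s_1$ then multiplies it by $(1-\|s_1|_{\Lambda\cap\ker t_1}\|^2)^{1/2}$, which lies in $[\delta,1]$.

The proposition rests on two lemmas. The first says that at most one choice of the next chord is expensive.

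\begin{lemm}\label{one}
Let $2\le q\le m$. Fix the first $n-m$ chords, the set $S$ of the next $q$ chords, and the order of the last $m-q$. There is a chord $a^*\in S$ such that $\ell_m\le C_0\log q$ for every ordering of $S$ that does not start with $a^*$. Here $C_0$ is an absolute constant.
\end{lemm}

\noindent{\bf Proof.}
For all these orderings $B_\sigma=(B_w\oplus1)B'$, where $w\in S_{2q}$ and $B'$ is fixed. The factor $B_w\oplus1$ preserves $t_1+\dots+t_q$. So it acts only on the coordinates $t_k,s_k$ with $k\le q$. By Lemma \ref{basic}$(i)$, the norms $\|B_\sigma\cdot\|$ agree on vectors up to a factor $q^C$. Fix one of them. In this norm $\|t^a\|\le q^C$ for all $a\in S$.

Split a linear form orthogonally into a part that vanishes on $\Lambda_m$ and a remainder. Since forms vanishing on $\Lambda_m$ commute,
$$|\{f,f'\}|\le\|f|_{\Lambda_m}\|\,\|f'\|+\|f\|\,\|f'|_{\Lambda_m}\|.$$
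By (\ref{bracket}), at most one $a\in S$ has $\|t^a|_{\Lambda_m}\|<q^{-C}$. The lemma follows from (\ref{delta}).
\hfill$\Box$

\medskip
The second lemma limits the cost of the exceptional choice.

\begin{lemm}\label{integral}
There is an absolute constant $C_1$ such that
$$\E(\ell_m-C_1\log m)_+\le CH/m^2\qquad(2\le m\le n).$$
\end{lemm}

\noindent{\bf Proof.}
For $m=n$, the form $t^a$ equals $\pm1$ on some vector $e_{2j-1}+e_{2j}$. So $\ell_n\le C\log n$ by Lemma \ref{basic}$(i)$ and (\ref{delta}).

Let $m<n$. Condition on the first $n-m-1$ chords, and put $\Lambda=\Lambda_{m+1}$. For each choice $b$ of the next chord, let $a(b)$ be the exceptional chord for the following step, given by Lemma \ref{one} with $q=m$. Let $d_b$ be the $|\cdot|$-norm of $t^{a(b)}$ on $\rho_b(\Lambda\cap\ker t^b)$. The next two chords are $b,a(b)$ with probability $1/(m(m+1))$. In that case $\ell_m\le2\log(1/d_b)+C\log m$. So it suffices to prove that
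\begin{equation}\label{sum}
\sum_b\log^+(1/d_b)\le CH.
\end{equation}

Let $p<p'$ be the ends of $b$, and let $r,r'$ be the ends of $a(b)$. Exactly one of $r,r'$ lies between $p$ and $p'$, so $t^{a(b)}\circ\rho_b=\pm(x_r+x_{r'}-2x_p)$. This form has norm at most $Cm\,d_b$ on $\Lambda\cap\ker t^b$. Hence, for some real $\mu_b$, the form
$$f_b=x_r+x_{r'}-2x_p-\mu_b(x_{p'}-x_p)$$
has norm at most $Cm\,d_b$ on all of $\Lambda$. At least one of its coefficients at $x_p$ and $x_{p'}$ has absolute value at least $1$.

The $m+1\ge3$ remaining chords are cyclically ordered along the knot. Choose an orientation of the knot at random, and write $b^+,b^-$ for the successor and predecessor of $b$. Independently choose a uniformly random set $S_0$ of remaining chords, and put
$$S=\{b\in S_0:\ d_b\le1,\quad b^+,\ a(b),\ a(b)^-\notin S_0\}.$$
For at least one orientation $a(b)^-\ne b$. Thus each $b$ with $d_b\le1$ belongs to $S$ with probability at least $1/32$. Fix an outcome for which $S$ carries at least $1/32$ of the sum (\ref{sum}). By construction the sets $S$, $S^+$ and $a(S)$ are pairwise disjoint.

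Consider the following list of integral forms: the colors $x_p,x_{p'}$ of both ends of each chord in $S$, and the sum $x_r+x_{r'}$ of the end colors of each chord in $a(S)$. We claim that they are independent modulo $2$ on the space described in Lemma \ref{basic}$(iii)$.

That space has one coordinate for each component. A chord in $S$ contributes the coordinates of its two adjacent components, and these components are all distinct. A chord in $a(S)$ contributes the sum of two adjacent coordinates. A relation would therefore require a run of chords from $a(S)$ filling the whole gap between two consecutive chords of $S$. Such a run would contain a chord of $S^+$, which is impossible.

It follows that the contraction of $\eta_{m+1}$ with the list is a nonzero integral vector, and so has norm at least $1$. For each $b\in S$, replace one of $x_p,x_{p'}$ by $f_b$, choosing one whose coefficient in $f_b$ has absolute value at least $1$. This triangular change does not decrease the norm of the contraction. By Hadamard's inequality,
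$$1\le|\eta_{m+1}|\cdot2^{m}\prod_{b\in S}Cm\,d_b.$$
Now Lemma \ref{basic}$(iv)$ gives (\ref{sum}).
\hfill$\Box$

\medskip
\noindent{\bf Proof of Proposition \ref{loss}.}
By Lemma \ref{one}, $\Prob(\ell_m>C_0\log q)\le1/q$ for $2\le q\le m$. Hence $\E\min(\ell_m,C_1\log m)\le C$. Add the bound of Lemma \ref{integral}.
\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
Since $\det K_n=W_1\le W_n$, the upper bound follows from Corollary \ref{start}.

For the lower bound fix $m\geq 2$. Proposition \ref{loss} gives
\begin{equation}\label{tail}
\E\log(W_n/W_m)\le Cn+CH/m.
\end{equation}
Reorder the last $m$ chords, avoiding at each step the exceptional chord of Lemma \ref{one} for the set of all remaining chords. A reordering changes $W_m$ by a factor bounded in terms of $m$. So the resulting knot $K^*$ satisfies $W_m\le C(m)\det K^*$.

Each of the $m!$ permutations of the last $m$ places is a product of at most $m^2$ exchanges of neighbors, and each exchange preserves the uniform law. By Theorem \ref{swap} and a union bound, $\log\det K^*-\log\det K_n=o(H)$ in probability. Consequently $\log(W_m/W_1)=o(H)$ in probability. Markov's inequality and (\ref{tail}) now give, for every $\varepsilon>0$,
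$$\limsup_{n\to\infty}\Prob\big(\log(W_n/W_1)>\varepsilon H\big)\le\frac{C}{\varepsilon m}.$$
Since $m$ is arbitrary, Corollary \ref{start} yields convergence in probability. Convergence in mean follows because $0\le\log\det K_n\le H$.
\hfill$\Box$

\section{Exchange of two heights}

It remains to prove Theorem \ref{swap}. Exchanges of neighboring chords are governed by the principal minors of a symmetric matrix. If they often changed the determinant by a large factor, then some off-diagonal minor of this matrix would vanish exactly. A $2$-adic argument shows that this is unlikely.

Write $K=K_n$, and call $(a_{2i-1},a_{2i})$ the \emph{$i$th pair}, for $1\le i\le(n-1)/2$. For a set $E$ of pairs, let $K_E$ be the diagram obtained by exchanging the two chords of each pair in $E$.

Let $B'$ bring the four ends of the $i$th pair to the positions $4i-3,\dots,4i$, keeping their order, and the ends of $a_n$ to the last two positions. This matrix is the same for all $K_E$. Denote the four colors in the $i$th block by $y_1,\dots,y_4$, and put $T_i=y_4-y_3+y_2-y_1$. Define
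$$(\alpha_i,v_i)=\begin{cases}(y_3-y_1,\ y_1-y_2)&\text{if the chord with ends }y_1,y_3\text{ is the lower one},\\ (y_2-y_4,\ y_3-y_2)&\text{otherwise.}\end{cases}$$
By (\ref{cross}), the factor $t_{2i-1}\wedge t_{2i}$ in ({\bf II}) becomes $\pm T_i\wedge\alpha_i$. After the exchange it becomes $\pm T_i\wedge(\alpha_i+2v_i)$. We have $\{\alpha_i,v_i\}=1$, and all other brackets between these forms vanish.

On $L=B'\Lambda_n$ the forms $T_i$, $\alpha_i$ and $x_{2n}$ are a basis, with determinant $\pm\det K$ on $B'\xi_{2n}$. Let $u_j\in L$ be the vector of the dual basis corresponding to $\alpha_j$. Put
$$G_{ij}=v_i(u_j),\qquad A=1+2G.$$

\begin{lemm}\label{matrix}
\begin{enumerate}[(i)]
\item $G$ is symmetric, and its entries are rationals with odd denominators.
\item $\det K_E=\det K\cdot|\det A_{E,E}|$. If $|I|=|J|$, then $\det K\cdot\det A_{I,J}\in\Z$.
\item For $i\ne j$, $G_{ij}$ is odd exactly when the pairs $i$ and $j$ interlace along the knot.
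\item Let $G^E$ be the matrix of $K_E$. If $U\cap E=\emptyset$, then
$$G^E_{U,U}=G_{U,U}-2\,G_{U,E}\,(1+2G_{E,E})^{-1}G_{E,U}.$$
\end{enumerate}
\end{lemm}

\noindent{\bf Proof.}
The denominators divide $\det K$. On $L$ we have $v_i=\sum_jG_{ij}\alpha_j+\sum_jc_{ij}T_j$ for some $c_{ij}$. The form $x_{2n}$ does not occur, as one sees by evaluating on constants. The differences of the two sides vanish on the Lagrangian $L$, so they commute. This says that $G_{ij}=G_{ji}$.

Part $(ii)$ follows by replacing forms $\alpha_j$ with forms $\alpha_i+2v_i$ in ({\bf II}). Modulo $2$, the vector $u_j$ is a coloring of the knot that changes exactly along the two chords of the $j$th pair. The form $v_i$ compares the colors of the two chords of the $i$th pair, which gives $(iii)$. For $(iv)$, impose $\alpha_j+2v_j=0$ for $j\in E$ and solve for these $\alpha_j$.
\hfill$\Box$

\begin{lemm}\label{generic}
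Fix disjoint sets $I,J$ of indices with $|I|=|J|=k\geq 1$. Then $\Prob(\det A_{I,J}=0)\to0$ as $n\to\infty$.
\end{lemm}

\noindent{\bf Proof.}
Put $S=I\cup J$. The $4k$ chords of these pairs cut the knot into $4k$ arcs. With probability tending to one, each arc contains at least $n^{3/4}$ chords. The other chords are paired uniformly. So, by a second moment estimate, with probability tending to one any two arcs are joined by at least $\log n$ pairs.

Fix a diagram with this property, and exchange a uniformly random set $E$ of pairs outside $S$. This operation preserves the uniform law. We shall show that for every fixed $r$ the matrix
$$Z=\tfrac12\,(G^E-G)_{I,J}$$
is asymptotically uniform modulo $2^r$. This suffices, since $A^E_{I,J}=2(G_{I,J}+2Z)$, and the Haar measure of the $2$-adic matrices with determinant divisible by $2^r$ tends to zero as $r\to\infty$.

A nontrivial character has the form $\exp(2\pi i\langle M,Z\rangle/2^h)$, where $1\le h\le r$ and $M$ is an integer $I\times J$ matrix with an odd entry. The quadratic form $Q(\gamma)=\sum_{i\in I,i'\in J} M_{ii'}\gamma_i\gamma_{i'}$ on $\F_2^S$ has a nonzero polar form.

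For each arc $c$, let $\gamma_c\in\F_2^S$ record on which side of each pair in $S$ it lies. Consecutive arcs differ in one coordinate, so the differences of the $\gamma_c$ span $\F_2^S$. If $Q$ vanished on all these differences, its polar form would vanish too. Thus $Q(\gamma_c+\gamma_{c'})=1$ for some $c,c'$. Let $V$ be the set of pairs joining $c$ to $c'$. By Lemma \ref{matrix}$(iii)$, $(G_{ij})_{i\in S}\equiv\gamma_c+\gamma_{c'}$ modulo $2$ for every $j\in V$.

Condition on $E\setminus V$ and take the resulting diagram as the new starting point. By Lemma \ref{matrix}$(iv)$ this shifts $Z$ by a constant, so we may assume that $E\subset V$. The numbers
$$P_{jj'}=\sum_{i\in I,\,i'\in J}M_{ii'}G_{ij}G_{j'i'}\qquad(j,j'\in V)$$
are all odd. Lemma \ref{matrix}$(iv)$ gives the $2$-adically convergent expansion
$$\langle M,Z\rangle=-\sum_{l\ge0}(-2)^l\sum_{j_0,\dots,j_l\in E}P_{j_0j_l}\,G_{j_0j_1}\cdots G_{j_{l-1}j_l}.$$
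Regard it as a multilinear polynomial $\Psi$ in the indicators $\epsilon_j$ of the events $j\in E$.

The coefficient of each $\epsilon_j$ is odd. The coefficient of a monomial of degree $d\ge2$ is divisible by $2^d$. For the terms with $l\ge d$ this is clear. The terms with $l=d-1$ come in pairs, related by reversing $j_0,\dots,j_l$. The two terms of a pair have the same product of entries of $G$, and $P_{j_0j_l}+P_{j_lj_0}$ is even.

Since $2\epsilon_j=1-(-1)^{\epsilon_j}$, the nonlinear part of $\Psi$ is an integral combination of characters of $\F_2^V$. A difference operator $\partial_yf(\epsilon)=f(\epsilon+y)-f(\epsilon)$ multiplies a character by $0$ or $-2$. So $h$ such operators annihilate the nonlinear part modulo $2^h$. On the other hand, $\partial_{y_1}\cdots\partial_{y_h}\epsilon_j$ equals $\pm2^{h-1}$ if $y_1,\dots,y_h$ all have $j$th coordinate $1$, and is zero otherwise. Applying the Cauchy--Schwarz inequality $h$ times, as in \cite{G}, we get
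$$\big|\E\,e^{2\pi i\Psi/2^h}\big|^{2^h}\le\E\,e^{2\pi i\,\partial_{y_1}\cdots\partial_{y_h}\Psi/2^h}=(1-2^{1-h})^{|V|},$$
where $y_1,\dots,y_h$ are independent and uniform. Since $|V|\ge\log n$, this tends to zero.
\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{swap}.}
Fix $\varepsilon>0$ and put $\tau=\varepsilon H$. Call the $i$th pair \emph{descending} if $\det K_{\{i\}}\le e^{-\tau}\det K$. The probability $p_n$ of this event does not depend on $i$. An exchange is a measure preserving involution, so it is enough to prove that $p_n\to0$.

Fix a complex square root of each $A_{ii}$. Call $\{i,j\}$ \emph{degenerate} for $K$ if, for some choice of sign,
\begin{equation}\label{deg}
\big|A_{ij}\pm\sqrt{A_{ii}}\sqrt{A_{jj}}\big|\le e^{-\tau/4}.
\end{equation}

\medskip
\noindent{\bf Claim 1.} {\em If $i\ne j$ are both descending, then $\{i,j\}$ is degenerate for $K$ or for $K_{\{i\}}$.}

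\medskip
For complex numbers $u$ and $v\neq0$, the smaller of $|u\pm v|$ is at most $|u^2-v^2|^{1/2}$, and also at most $|u^2-v^2|/|v|$. Write $D,D_i,D_j,D_{ij}$ for the determinants of $K,K_{\{i\}},K_{\{j\}},K_{\{i,j\}}$.

For $K$, Lemma \ref{matrix}$(ii)$ gives $|A_{ij}^2-A_{ii}A_{jj}|=D_{ij}/D$. So (\ref{deg}) holds for $K$ if $D_{ij}\le e^{-\tau/2}D$. Otherwise use the matrix of $K_{\{i\}}$, for which
$$|A_{ij}^2-A_{ii}A_{jj}|=D_j/D_i,\qquad|A_{ii}A_{jj}|=D\,D_{ij}/D_i^2.$$
For one of the signs, the left side of (\ref{deg}) is then at most $D_j/\sqrt{D\,D_{ij}}\le e^{-3\tau/4}$. This proves the claim.

\medskip
\noindent{\bf Claim 2.} {\em Fix integers $k>1+8/\varepsilon$ and $R$. With probability tending to one, only $O_k(R^{2-1/k})$ of the sets $\{i,j\}\subset\{1,\dots,R\}$ are degenerate for $K$.}

\medskip
Suppose that (\ref{deg}) holds with the same sign for all $i\in I$ and $j\in J$, where $I,J$ are disjoint sets of size $k$. Then $A_{I,J}$ is the sum of a matrix of rank one and a matrix with entries at most $e^{-\tau/4}$. The entries of the first matrix are at most $e^H$, because $|A_{ii}|=D_i/D\le e^H$. Hence, for large $n$,
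$$\det K\cdot|\det A_{I,J}|\le(k+1)!\;e^{2H-(k-1)\tau/4}<1.$$
The left side is an integer, so $\det A_{I,J}=0$. By Lemma \ref{generic}, with probability tending to one this happens for no such $I,J\subset\{1,\dots,R\}$. The claim follows by applying \cite{KST} to each of the two signs.

\medskip
Let $\nu$ be the number of descending pairs among the first $R$. Each $K_{\{i\}}$ has the same law as $K$, so the two claims give
$$\limsup_{n\to\infty}\E\,\nu(\nu-1)=O_k(R^{2-1/k}).$$
Since $\E\nu^2\ge(\E\nu)^2=R^2p_n^2$, we obtain
$$\limsup_{n\to\infty}p_n^2\le R^{-1}+O_k(R^{-1/k}).$$
Letting $R\to\infty$ shows that $p_n\to0$.
\hfill$\Box$

\begin{thebibliography}{EHLN2}
\bibitem[ACD]{ACD} C.~Adams, T.~Crawford, B.~DeMeo et al., \emph{Knot projections with a single multi-crossing}, J. Knot Theory Ramifications 24 (2015).
\bibitem[B]{B} H.~Baik, D.~Bauer, I.~Gekhtman, U.~Hamenst\"adt, S.~Hensel, T.~Kastenholz, B.~Petri, D.~Valenzuela, \emph{Exponential torsion growth for random 3-manifolds}, arXiv:1607.00631.
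\bibitem[BZ]{BZ} G.~Burde, H.~Zieschang, \emph{Knots}, de Gruyter, 2003.
\bibitem[DT]{DT} N.~Dunfield, G.~Tiozzo, \emph{Roots of Alexander polynomials of random positive 3-braids}, arXiv:2402.06771.
\bibitem[EKZ]{EKZ} A.~Eskin, M.~Kontsevich, A.~Zorich, \emph{Sum of Lyapunov exponents of the Hodge bundle with respect to the Teichm\"uller geodesic flow}, Publ. Math. IH\'ES 120 (2014).
\bibitem[E]{E} C.~Even-Zohar, \emph{Models of random knots}, arXiv:1711.10470.
\bibitem[EHLN1]{EHLN1} C.~Even-Zohar, J.~Hass, N.~Linial, T.~Nowik, \emph{Invariants of random knots and links}, Discrete Comput. Geom. 56 (2016), 274--314.
\bibitem[EHLN2]{EHLN2} C.~Even-Zohar, J.~Hass, N.~Linial, T.~Nowik, \emph{The distribution of knots in the Petaluma model}, Algebr. Geom. Topol. 18 (2018), 3647--3667.
\bibitem[FK]{FK} H.~Farkas, I.~Kra, \emph{Riemann Surfaces}, Springer, 1992.
\bibitem[G]{G} W.~T.~Gowers, \emph{A new proof of Szemer\'edi's theorem}, Geom. Funct. Anal. 11 (2001).
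\bibitem[HT]{HT} A.~Henrich, R.~Truax, \emph{Petal projections, knot colorings and determinants}, arXiv:2004.00148.
\bibitem[H]{H} M.~Herman, \emph{Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2}, Comment. Math. Helv. 58 (1983).
\bibitem[Ka]{Ka} N.~Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES 39 (1970).
\bibitem[K]{K} M.~Kontsevich, \emph{Lyapunov exponents and Hodge theory}, in: The Mathematical Beauty of Physics, World Scientific, 1997.
\bibitem[KST]{KST} T.~K\H{o}v\'ari, V.~T.~S\'os, P.~Tur\'an, \emph{On a problem of K.~Zarankiewicz}, Colloq. Math. 3 (1954).
\bibitem[L]{L} W.~L\"uck, \emph{Approximating $L^2$-invariants by their finite-dimensional analogues}, Geom. Funct. Anal. 4 (1994).
\bibitem[O]{O} P.~Olivares-S\'anchez et al., \emph{Knots, black holes, databases, and birthdays: collision entropy of knot invariants}, arXiv:2609.08298.
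\bibitem[R1]{R1} I.~Rivin, \emph{Statistics of random 3-manifolds occasionally fibering over the circle}, arXiv:1401.5736.
\bibitem[R2]{R2} I.~Rivin, \emph{Random space and plane curves}, arXiv:1607.05239.
\bibitem[TV]{TV} T.~Tao, V.~Vu, \emph{On random $\pm1$ matrices: singularity and determinant}, Random Structures Algorithms 28 (2006).
\end{thebibliography}

\end{document}
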